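\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vect}{\mathfrak{vect}}
\newcommand{\svect}{\mathfrak{svect}}
\newcommand{\kle}{\mathfrak{kle}}
\newcommand{\mb}{\mathfrak{mb}}
\newcommand{\vas}{\mathfrak{vas}}
\newcommand{\F}{\mathbf F}
\newcommand{\uN}{\underline N}
\newcommand{\uM}{\underline M}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
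\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Div}{div}

\title{Exceptional Deforms of the Divergence-Free Lie Algebra\\
in Characteristic 2 and their Superizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina discovered that, in
characteristic~2, the desuperization of the exceptional vectorial Lie
superalgebra $\mb$ is a deform of $\svect(5;\uN)$. We include this deform in
an explicit 10-parameter family indexed by constant 2-forms $\omega$. Their
deform corresponds to $\rk\omega=2$. For every finite $\uN$, all members with
$\omega\ne0$ are true deforms, and the rank of $\omega$ is an invariant of the
Lie algebra. We identify the generic members, those with $\rk\omega=4$, and
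classify them up to isomorphism. They are the desuperizations of another
exceptional Lie superalgebra, $\vas$, together with an infinite family whose
derived algebras are new simple Lie algebras. The family of deforms integrates
every class of degree $-1$ in the second adjoint cohomology of
$\svect^{(1)}(5;\uN)$. For $n\ge4$ and $n\ne5$, the algebra
$\svect^{(1)}(n;\uN)$ has no such classes.

\medskip\noindent
\emph{Key words:} modular vectorial Lie algebra; deformation; characteristic 2.

\noindent
\emph{Mathematics Subject Classification:} 17B50; 17B20; 17B56.
\end{abstract}

\section{Notation and background}

\subsection{Main points}
\begin{enumerate}
\item[\textbf{1.}] The exceptional deform of $\svect(5;\uN)$ found in
\cite{BGLLS} is a degenerate member of a 10-parameter family.
\item[\textbf{2.}] The desuperization of $\vas$ belongs to the same family.
\item[\textbf{3.}] The remaining members yield new simple Lie algebras and
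superalgebras.
\item[\textbf{4.}] In degree $-1$, the family accounts for all infinitesimal
deformations of the simple divergence-free algebras in at least four
indeterminates.
\end{enumerate}
No proof relies on computer calculations.

\subsection{Generalities}
The ground field $\K$ is algebraically closed of characteristic 2. The functor
$\F$ of \emph{desuperization} turns a Lie superalgebra into a Lie algebra by
forgetting the squaring. A \emph{deform} is the result of a deformation. It is
\emph{true} if it is not isomorphic to the initial algebra.

Let $\widehat\cO$ be the algebra of formal series in the divided powers
$u^{(r)}$ of $u_1,\dots,u_n$, with distinguished partial derivatives $\del_i$.
We have $f^2=f(0)^2$ for all $f\in\widehat\cO$. For a shearing vector $\uN$, set
\[
\cO(\uN):=\Span\big(u^{(r)}\mid r_i<2^{N_i}\big),\qquad |\uN|:=\sum N_i,\qquad
\bar u:=\prod u_i^{(2^{N_i}-1)}.
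\]
The $N_i$ are positive integers unless stated otherwise. For a set $A$ of
indices, put $u_A:=\prod_{i\in A}u_i$ and $\del_A:=\prod_{i\in A}\del_i$.

The vector fields, the divergence-free vector fields and the $k$-forms with
coefficients in $\cO(\uN)$ constitute $\vect(n;\uN)$, $\svect(n;\uN)$ and
$\Omega^k(\uN)$, respectively. We write $i_D$ for the contraction with $D$ and
$L_D=di_D+i_Dd$ for the Lie derivative. Let $\vol:=du_1\wedge\dots\wedge du_n$.
For an $(n-1)$-form $\eta$, let $\eta/\vol$ be the field $Y$ with
$i_Y\vol=\eta$. Then
\begin{equation}\label{pairing}
\theta(\eta/\vol)\,\vol=\theta\wedge\eta\quad\text{for any 1-form }\theta.
\end{equation}
The \emph{weight} of $u_i$ and of $du_i$ is the $i$th basis vector
$\eps_i\in\Z^n$, and that of $\del_i$ is $-\eps_i$. The \emph{degree} is the sum
of the coordinates of the weight.

\subsection{The simple algebra $\svect^{(1)}(n;\uN)$}
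Set $D_{ij}(f):=\del_j(f)\del_i+\del_i(f)\del_j$ for $i\ne j$, and
\[
\fs(n;\uN):=d\Omega^{n-2}(\uN)/\vol=\Span\big(D_{ij}(f)\mid f\in\cO(\uN)\big).
\]
If $j\notin A$ and $|A|\le n-2$, then $u_A\del_j=D_{jl}(u_Au_l)$ for any
$l\notin A\cup\{j\}$, so this field lies in $\fs=\fs(n;\uN)$. For $n\ge3$, the
components of degree $-1$ and $0$ are $\fs_{-1}=\Span(\del_i)$ and
$\fs_0=\fsl(n)$. The following lemma is well known.

\begin{Lemma}[the derived algebra]\label{Ls}
For $n\ge3$, the derived algebra $\svect^{(1)}(n;\uN)$ is $\fs(n;\uN)$. It is
simple, of dimension $(n-1)(2^{|\uN|}-1)$.
\end{Lemma}

\begin{proof}
For divergence-free $D$ and $E$, we have $i_{[D,E]}\vol=d(i_Di_E\vol)$, so
$[D,E]\in\fs$.

A nonzero ideal of $\fs$ is stable under the $\ad\del_i$, so it contains a
nonzero constant field. Bracketing with the $u_i\del_j$, we get all the
$\del_i$. Hence the ideal contains $D_{ij}(u^{(r)})$ for all
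$u^{(r)}\ne\bar u$. Finally,
$[D_{ik}(u_iu_k),D_{ij}(\bar u)]=D_{ij}(\bar u)$ for distinct $i,j,k$. So $\fs$
is simple.

The de Rham complex in the single indeterminate $u_i$ is a direct sum of
$2^{N_i}$ complexes $\K\to\K$, all but one of which are acyclic. Therefore
$\Omega^\bullet(\uN)$ is a direct sum of one complex with zero differential and
$2^{|\uN|}-1$ acyclic complexes with terms of dimensions $\binom nk$. In each
acyclic summand, the exact $k$-forms span a space of dimension
$\binom{n-1}{k-1}$.
\end{proof}

The first and last paragraphs of this proof remain valid if some $N_i$ is $0$.

\subsection{The desuperization of $\kle$}
From now on, except in Theorem~\ref{T4} and Section~\ref{Scoh}, we take $n=5$.
Let $\mathcal A\subset\widehat\cO$ be a subalgebra stable under the $\del_i$.
Let $\fe(\mathcal A)$ be the direct sum of the space of divergence-free fields
(the \emph{even} part) and the space of closed 2-forms (the \emph{odd} part),
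both with coefficients in $\mathcal A$. Extend the bracket of fields by
\begin{equation}\label{kle}
[D,\alpha]=[\alpha,D]:=L_D\alpha=di_D\alpha,\qquad
[\alpha,\beta]:=\alpha\wedge\beta/\vol .
\end{equation}
These formulas describe Shchepochkina's Lie superalgebra $\kle(5|10)=E(5,10)$,
see \cite{Sh,Kac} and, for characteristic 2, \cite[Section~9]{BGLLS}. We write
$\fe(\uN):=\fe(\cO(\uN))$.

\begin{Lemma}[Jacobi identity and squares]\label{Le}
The space $\fe(\mathcal A)$ is a $\Z/2$-graded Lie algebra. If
$\alpha=\sum\alpha_k$, where each $\alpha_k$ is of the form $df\wedge dg$, then
$(\ad\alpha)^2=\ad\sum_{k<l}[\alpha_k,\alpha_l]$.
\end{Lemma}

\begin{proof}
We have $\alpha\wedge\alpha=0$ in characteristic 2. The Jacobi identities
involving a field $D$ follow from the properties of $L_D$ and from $L_D\vol=0$.
For three 2-forms and any field $Y$, formula \eqref{pairing} gives
\[
\sum_{\rm cyclic}(i_Y\gamma)([\alpha,\beta])\,\vol
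=i_Y(\alpha\wedge\beta\wedge\gamma)=0,
\]
since there are no 6-forms. So $\sum_{\rm cyclic}i_{[\alpha,\beta]}\gamma=0$,
and applying $d$ gives the remaining Jacobi identity.

Let $v=df\wedge dg$. Then $v\wedge L_Dv=0$. By \eqref{pairing}, the field
$[v,\beta]$ annihilates $f$ and $g$, and hence $v$. So $(\ad v)^2=0$, which
implies the second statement.
\end{proof}

Let $J$ be the projection of $\fe(\mathcal A)$ onto its odd part. It is a
derivation, and
\begin{equation}\label{J}
J^2=J,\qquad J\ad\alpha+(\ad\alpha)J=\ad\alpha\quad\text{for odd }\alpha .
\end{equation}

\section{Introduction. Strategy, main results and open problems}

\subsection{Earlier work}
In odd characteristic, the normal shapes of volume forms, which give the
filtered deforms of $\svect$, were found by Wilson \cite{W}. The infinitesimal
deformations of the restricted algebras of this series were studied by Viviani
\cite{Vi}.

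In characteristic 2, Bouarroudj, Grozman, Lebedev, Leites and Shchepochkina
found a deform of a different kind \cite[Theorem~4.1 and Section~14]{BGLLS}.
They showed that $\F(\mb)$ is the space $\svect(5;\uN)$ with the bracket
\begin{equation}\label{mb}
[D,E]+\sum_{(i,j,k)\in S_3}\big(\del_if_4\,\del_jg_5+\del_if_5\,\del_jg_4\big)\del_k,
\qquad D=\sum f_i\del_i,\quad E=\sum g_i\del_i .
\end{equation}
They also embedded this algebra into $\F(\kle)$ as the graph of a linear map.
Their argument that the deform is true compares Weisfeiler gradings for the
infinite shearing vector. The finite case needs care, because in characteristic
2 a nontrivial cocycle often yields a \emph{semi-trivial} deform, one
isomorphic to the initial algebra \cite{BLLS1}.

In \cite[Section~22]{BGLLS}, the same authors defined a characteristic-2 version
of $\vas$ by separate formulas, without relating it to $\svect(5)$ or $\kle$.
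Over $\mathbb C$, neither $\mb=E(3,8)$ nor $\vas=E(4,4)$ embeds into $\kle$, see
the introduction of \cite{CCK}.

\subsection{The strategy and its sources}
The algebra $\svect(5;\uN)$ is the kernel of $J$ on $\fe(\uN)$. We replace $J$
with $J+\delta+\delta^2+\delta^4+\cdots$, where $\delta=\ad\omega$ for a
constant 2-form $\omega$. This is an instance of Winter's toral switching
\cite{Win}; for the version for gradings, see Mattarei \cite{Mat}. The new
kernel is a graph, like the subalgebra constructed in \cite{BGLLS}.

The operator $1+\delta+\delta^2+\delta^4+\cdots$ and the cocycle
$[\delta x,\delta y]$ were used in \cite[Section~2.3]{BLLS1} to construct
semi-trivial deformations. Up to a linear change of the underlying space, our
family is the even part of such a deformation of $\fe(\uN)$. Since $\delta$ does
not preserve the even part, the isomorphism class of this part can change. Most
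of our work goes into showing that it does change, and into identifying the
result.

\subsection{Main results}
Let $\omega=\sum_{i<j}\omega_{ij}\,du_i\wedge du_j$, where $\omega_{ij}\in\K$.
Let $\mathrm{Pf}_k(\omega)$ be the Pfaffian of the matrix of $\omega$ with the
$k$th row and column deleted. For $D,E\in\svect(5;\uN)$, set
\begin{gather}
X:=\sum_k\mathrm{Pf}_k(\omega)\,\del_k,\qquad
\varphi(D):=\big(1+L_X+L_X^3+L_X^7+\cdots\big)L_D\omega,\label{phi}\\
[D,E]_\omega:=[D,E]+\frac{\varphi(D)\wedge\varphi(E)}{\vol}.\label{bracket}
\end{gather}
The exponents in \eqref{phi} are the numbers $2^k-1$. The sum is finite because
$L_X$ is nilpotent. Denote the space $\svect(5;\uN)$ with the bracket
\eqref{bracket} by $\svect_\omega(5;\uN)$.

\begin{Theorem}[a 10-parameter family of deforms]\label{T1}
For any $\omega$ and $\uN$, the algebra $\svect_\omega(5;\uN)$ is a Lie algebra.
Its derived algebra $\fs_\omega(\uN)$ has underlying space $\fs(5;\uN)$ and is
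simple, of dimension $4(2^{|\uN|}-1)$. Up to an isomorphism of
$\svect_\omega(5;\uN)$ and a permutation of the $N_i$, the form $\omega$ is one of
\[
0,\qquad \omega_2:=du_1\wedge du_2,\qquad
\omega_4:=du_1\wedge du_2+du_3\wedge du_4 .
\]
\end{Theorem}

\begin{proof}See Section~\ref{Sfamily}.\end{proof}

To describe the generic members, write $t:=u_5$ and
$e^t:=\sum_{k\ge0}t^{(k)}$. Let $\uM=(M_1,\dots,M_4,m)$, where $M_i\ge1$ and
$m\ge0$. Since $(e^t)^2=1$, the space
\begin{equation}\label{kleexp}
\kle_{\exp}(\uM):=\svect(5;\uM)\oplus\{\alpha\in e^t\,\Omega^2(\uM)\mid d\alpha=0\}
\end{equation}
is a subalgebra of $\fe(\widehat\cO)$. The twist imitates the exponential volume
forms of \cite{W}, but here the volume form itself is unchanged.

\begin{Theorem}[the members of the family]\label{T2}\quad
\begin{enumerate}
\item[$(i)$] If $\rk\omega=2$, then $\svect_\omega(5;\uN)$ is isomorphic to the
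deform \eqref{mb}, i.e., to $\F(\mb)$, for a permutation of $\uN$.
\item[$(ii)$] $\svect_{\omega_4}(5;\uN)\simeq\kle_{\exp}(N_1,\dots,N_4,N_5-1)$.
\item[$(iii)$] $\kle_{\exp}(M_1,\dots,M_4,0)\simeq\F(\vas(4;(M_1,\dots,M_4)|4))$.
In particular, $\F(\vas)$ is a deform of $\svect(5;(M_1,\dots,M_4,1))$.
\end{enumerate}
\end{Theorem}

\begin{proof}See Sections~\ref{Srank2} and~\ref{Srank4}.\end{proof}

\begin{Theorem}[isomorphisms between the deforms]\label{T3}\quad
\begin{enumerate}
\item[$(i)$] If $\omega\ne0$, then every proper subalgebra of $\fs_\omega(\uN)$
has codimension at least $8$.
\item[$(ii)$] The maximal tori of $\Aut\fs_{\omega_4}(\uN)$ have dimension $4$.
\item[$(iii)$] If $\fs_\omega(\uN)\simeq\fs_{\omega'}(\uN')$, then
$\rk\omega=\rk\omega'$. In particular, every deform with $\omega\neq0$ is true.
\item[$(iv)$] $\fs_{\omega_4}(\uN)\simeq\fs_{\omega_4}(\uN')$ if and only if
$N_5=N_5'$ and $(N'_1,\dots,N'_4)$ is a permutation of $(N_1,\dots,N_4)$.
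\end{enumerate}
\end{Theorem}

\begin{proof}See Sections~\ref{Scodim} and~\ref{Stori}.\end{proof}

If $\omega$ is replaced with $\lambda\omega$, then \eqref{bracket} becomes a
polynomial in $\lambda^2$. The coefficient of $\lambda^2$ is therefore a
2-cocycle. It has degree $-1$ and equals
\[
c_\omega(D,E):=L_D\omega\wedge L_E\omega/\vol .
\]

\begin{Theorem}[completeness in degree $-1$]\label{T4}
Let $\fs=\fs(n;\uN)$, where $n\ge4$. If $n\ne5$, then the component
$H^2(\fs;\fs)_{-1}$ of degree $-1$ vanishes. If $n=5$, then it is
$10$-dimensional, and $\omega\mapsto[c_\omega]$ is a bijection onto it from the
space of constant $2$-forms. Thus every class of degree $-1$ is integrated by
\eqref{bracket}.
\end{Theorem}

\begin{proof}See Section~\ref{Scoh}.\end{proof}

\begin{Corollary}[new simple Lie (super)algebras]\label{C}
For $m\ge1$, the derived algebra of $\kle_{\exp}(\uM)$ is simple, of dimension
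$2^{|\uM|+3}-4$. It is not isomorphic to the simple derived algebra of any
member of the series $\vect$, $\svect$, $\fh_\Pi$, $\mathfrak k$, or of the five
exceptional families $\mathfrak{vle}$, $\mathfrak{kas}$, $\kle$, $\mb$, $\vas$ of
Lie algebras in \cite{BGLLS}. It is the desuperization of a simple Lie
superalgebra of superdimension $(2^{|\uM|+2}-4)\,|\,2^{|\uM|+2}$.
\end{Corollary}

\begin{proof}See Section~\ref{Snew}.\end{proof}

The smallest of these algebras has dimension 252. Simple Lie algebras in
characteristic 2 are not classified. By ``new'' we mean that Corollary~\ref{C}
holds and that we know of no earlier construction of these algebras.

\subsection{Open problems}
\begin{enumerate}
\item Compute $H^2(\fs;\fs)$ in the other degrees, and for $n=3$.
\item For $\uN=(1,\dots,1)$, the family contains three non-isomorphic simple Lie
algebras of dimension 124. Purslow \cite{Pu} found 124-dimensional maximal
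subalgebras of $\fe(8)$ in characteristic 2, and suggested that they might be of
type $\svect$. Are they among these three?
\item Describe all $\Z/2$-gradings of the new algebras, and hence their other
superizations, cf.\ \cite{BLLS2,KrLe}.
\end{enumerate}

\section{The Lie algebras $\svect_\omega(5;\uN)$}\label{Sfamily}

\subsection{The Jacobi identity}\label{Sgraph}
Let $\delta:=\ad\omega$ act on $\fe(\uN)$. By Lemma~\ref{Le}, we have
$\delta^2=\ad X=L_X$. Set
\[
P:=\sum_{k\ge0}L_X^{2^k-1},\qquad Q:=L_XP=\sum_{k\ge0}L_X^{2^k},\qquad
J_\omega:=J+\delta+Q .
\]
The square of a derivation is a derivation, so $J_\omega$ is a derivation. As
formal power series in $L_X$, we have $Q+Q^2=L_X$, and hence $P(1+Q)=1$.

The odd and even parts of the equation $J_\omega(D+\alpha)=0$ are
\[
(1+Q)\alpha=\delta D,\qquad \delta\alpha=QD .
\]
The first one says that $\alpha=P\delta D=\varphi(D)$. It implies the second
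one, since $\delta P\delta=Q$. Thus
\begin{equation}\label{graph}
\ker J_\omega=\{D+\varphi(D)\mid D\in\svect(5;\uN)\}
\end{equation}
is a subalgebra of $\fe(\uN)$. The even part of $[D+\varphi(D),E+\varphi(E)]$
is $[D,E]_\omega$. So $\svect_\omega(5;\uN)$ is a Lie algebra isomorphic to
$\ker J_\omega$.

\subsection{Simplicity}
The form $\varphi(D)=d(Pi_D\omega)$ is exact, so $\varphi(D)\wedge\varphi(E)$ is
exact. Hence all the brackets \eqref{bracket} lie in $\fs=\fs(5;\uN)$. If $D$
has degree $k$, then the coefficients of $\varphi(D)$ have degree at most $k$.
Therefore, for homogeneous $D$ and $E$,
\begin{equation}\label{lower}
[D,E]_\omega=[D,E]+(\text{terms of degree}<\deg D+\deg E).
\end{equation}
Let $I$ be a nonzero ideal of $(\fs,[-,-]_\omega)$. By \eqref{lower}, the
components of highest degree of the elements of $I$ span an ideal of $\fs$. This
ideal has dimension $\dim I$, so $I=\fs$ by Lemma~\ref{Ls}. Hence
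$(\fs,[-,-]_\omega)$ is simple, and it is the derived algebra.

\subsection{Normal shapes of $\omega$}
The bracket \eqref{bracket} is compatible with any linear change of
indeterminates that preserves $\cO(\uN)$ and $\vol$. Number the indeterminates
so that $N_1\le\dots\le N_5$. Then we may add to $u_i$ any linear combination of
the $u_k$ with $k>i$.

Put $\omega_{ji}:=\omega_{ij}$ and $\omega_{ii}:=0$. Let $(i,j)$ be the
lexicographically first pair with $\omega_{ij}\ne0$. The change
\[
u_i':=\omega_{ij}^{-1}\sum_k\omega_{jk}u_k,\qquad
u_j':=\omega_{ij}^{-1}\sum_k\omega_{ik}u_k
\]
is of the permitted type, and $\omega+\omega_{ij}\,du_i'\wedge du_j'$ involves
neither $du_i$ nor $du_j$. Repeat this step for the other three indeterminates.
Now $\omega$ is a sum of at most two monomials with disjoint indices. Rescale
their coefficients to 1, using an indeterminate absent from $\omega$ to keep
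$\vol$ fixed, and renumber. This completes the proof of Theorem~\ref{T1}.

\subsection{Rank 2}\label{Srank2}
Number the indeterminates so that $\omega=du_4\wedge du_5$. Then $X=0$ and
$\varphi(D)=df_4\wedge du_5+du_4\wedge df_5$. Hence
\[
\varphi(D)\wedge\varphi(E)=(df_4\wedge dg_5+df_5\wedge dg_4)\wedge du_4\wedge du_5,
\]
and \eqref{bracket} turns into \eqref{mb}. This proves Theorem~\ref{T2}$(i)$.

\section{The Lie algebras $\kle_{\exp}(\uM)$ and $\F(\vas)$ are deforms of
$\svect(5;\uN)$}\label{Srank4}

In this section, $\omega=\omega_4$, so $X=\del_t$. We set $m:=N_5-1$ and
$\uM:=(N_1,\dots,N_4,m)$. We work in the infinite-dimensional Lie algebra
\[
\widehat\fe:=\fe(\mathcal A),\qquad\text{where }
\mathcal A:=\big\{f\in\widehat\cO\mid \del_i^{2^{N_i}}f=0\text{ for }i\le4\big\}.
\]
We realize both algebras of Theorem~\ref{T2}$(ii)$ as kernels of derivations of
$\widehat\fe$, and then conjugate one derivation into the other.

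\subsection{Two kernels}
\begin{Lemma}[the two algebras as kernels]\label{Lker}
In $\widehat\fe$, we have
\[
\ker\,(J+\ad\del_t)^{2^m}=\kle_{\exp}(\uM),\qquad
\ker\,(J+\ad(\del_t+\omega))^{2^m}\simeq\svect_\omega(5;\uN).
\]
\end{Lemma}

\begin{proof}
Write $\del:=\ad\del_t$. This operator differentiates the coefficients with
respect to $t$. The operator $J+\del$ acts on fields as $\del$, and on forms as
$1+\del=e^t\circ\del\circ e^t$. This gives the first equality.

Let $q:=J+\delta$. By \eqref{J}, we have $q^2=q+\del=J+\ad(\del_t+\omega)$. So
the second kernel is $\ker q^{2^{N_5}}$. Since $\del=q(q+1)$, this kernel is
annihilated by $\del^{2^{N_5}}$, i.e., it lies in $\fe(\uN)$. On $\fe(\uN)$,
\[
q^{2^{N_5}}=q+\sum_{0\le k<N_5}(q+q^2)^{2^k}=J+\delta+Q=J_\omega .
\]
It remains to use \eqref{graph}.
\end{proof}

\subsection{Automorphisms that do not preserve parity}
\begin{Lemma}[sandwich elements]\label{Lsand}
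Let $f,g\in\mathcal A$ with $f(0)=0$, and let $a:=f\,df\wedge dg$. Then $a$ is
closed, and $G_a:=1+\ad a$ is an automorphism of $\widehat\fe$. For any
$y\in\widehat\fe$,
\[
G_a(J+\ad y)G_a^{-1}=J+\ad(a*y),\qquad\text{where }a*y:=y+a+[a,y].
\]
\end{Lemma}

\begin{proof}
Put $v:=df\wedge dg$, so that $a=fv$ and $da=df\wedge v=0$. Recall that
$f^2=0$. We have
\[
[a,D]=D(f)v+fL_Dv,\qquad [a,\alpha]=fY_\alpha,\quad
\text{where }Y_\alpha:=v\wedge\alpha/\vol .
\]
Here $v\wedge v=v\wedge L_Dv=0$, and $Y_\alpha(f)=Y_\alpha(g)=0$, so
$i_{Y_\alpha}v=0$. It follows that $(\ad a)^2=0$, and that
\begin{gather*}
[a,D]\wedge[a,E]=f^2L_Dv\wedge L_Ev=0,\qquad
i_{[a,\alpha]}[a,D]=f^2i_{Y_\alpha}L_Dv=0,\\
[[a,\alpha],[a,\beta]]=f^2[Y_\alpha,Y_\beta]=0 .
\end{gather*}
Thus the image of $\ad a$ is commutative, and $G_a=G_a^{-1}$ is an automorphism.
By \eqref{J}, we have $G_aJG_a=J+\ad a$. Finally,
$G_a(\ad y)G_a^{-1}=\ad(G_ay)$.
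\end{proof}

\begin{Proposition}[conjugacy]\label{Pconj}
The derivations $J+\ad\del_t$ and $J+\ad(\del_t+\omega_4)$ are conjugate under
an automorphism of $\widehat\fe$.
\end{Proposition}

\begin{proof}
Set $z:=e^t+1$. Then $z(0)=0$, $dz=e^tdt$ and $ze^t=z$. Put $f:=z+u_3$ and
\[
a:=f\,df\wedge du_4,\qquad b:=z\,dz\wedge du_4=z\,dt\wedge du_4,\qquad
c:=u_3\,du_3\wedge du_4 .
\]
Lemma~\ref{Lsand} applies to these three forms. Their sum is
$v:=d(zu_3)\wedge du_4$.

Let $y:=\del_t+\kappa\omega_2$, where $\kappa\in\{0,1\}$. We compute
$a*(b*(c*y))$, using the fact that any two forms divisible by $du_4$ commute.
First, $[c,\del_t]=0$ and $[c,\omega_2]=u_3\del_t$, so
\[
c*y=\del_t+\kappa(u_3\del_t+\omega_2)+c .
\]
Next, $b+[b,\del_t]=dt\wedge du_4$, $[b,u_3\del_t]=v$ and
$[b,\omega_2]=z\del_3$, so
\[
b*(c*y)=Y+\kappa(\omega_2+v)+c+dt\wedge du_4,\qquad\text{where }
Y:=\del_t+\kappa(u_3\del_t+z\del_3).
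\]
Finally, $fY(f)=(z+u_3)\big(e^t+\kappa(e^tu_3+z)\big)=z+e^tu_3$, and therefore
\[
[a,Y]=d(z+e^tu_3)\wedge du_4,\qquad
[a,\omega_2]=(z+e^tu_3)\del_3+(z+u_3)\del_t .
\]
We add up the terms, using $a+c=v+b$ and $b+dt\wedge du_4+dz\wedge du_4=0$:
\begin{equation}\label{result}
a*(b*(c*y))=\del_t+\kappa(z\del_t+e^tu_3\del_3+\omega_2)
+(\kappa+1)v+d(e^tu_3)\wedge du_4 .
\end{equation}

For $\kappa=0$, the right-hand side of \eqref{result} is
$\del_t+du_3\wedge du_4$. The same computation with $(u_1,u_2)$ in place of
$(u_3,u_4)$ shows that $J+\ad\del_t$ is conjugate to $J+\ad(\del_t+\omega_2)$.
By \eqref{result} with $\kappa=1$, the latter is conjugate to $J+\ad y'$, where
\[
y'=e^t(\del_t+u_3\del_3)+du_1\wedge du_2+d(e^tu_3)\wedge du_4 .
\]

Now consider the substitution $t\mapsto e^t-1$, $u_3\mapsto e^{-t}u_3$ in
divided power series over $\Z$. Its inverse, $t\mapsto\log(1+t)$,
$u_3\mapsto(1+t)u_3$, is also defined over $\Z$. The substitution preserves
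$\vol$ and the degree in each of $u_1,\dots,u_4$. So its reduction modulo 2
induces an automorphism $\rho$ of $\widehat\fe$ commuting with $J$. The field
$e^t(\del_t+u_3\del_3)$ sends $z$ to 1 and annihilates $u_1$, $u_2$, $e^tu_3$
and $u_4$. Hence this field is $\rho(\del_t)$, and $y'=\rho(\del_t+\omega_4)$.
\end{proof}

Lemma~\ref{Lker} and Proposition~\ref{Pconj} prove Theorem~\ref{T2}$(ii)$.

\subsection{The derived algebra}\label{Sder}
Let $R:=\Span(t^{(k)}\mid k<2^m)$. The operator $\del_t$ is nilpotent on $R$ and
invertible on $e^tR$. As in the proof of Lemma~\ref{Ls}, the complex
$e^t\Omega^\bullet(\uM)$ is therefore acyclic, and its closed 2-forms span a
space of dimension $4\cdot2^{|\uM|}$. The product of two such forms lies in
$d\Omega^3(\uM)$. So the derived algebra of $\kle_{\exp}(\uM)$ is contained in
\begin{equation}\label{g}
\fg(\uM):=d\Omega^3(\uM)/\vol\ \oplus\ d\big(e^t\Omega^1(\uM)\big).
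\end{equation}
This space has dimension $4(2^{|\uM|}-1)+4\cdot2^{|\uM|}=\dim\fs_\omega(\uN)$.
Hence it is the derived algebra, and $\fg(\uM)\simeq\fs_{\omega_4}(\uN)$.

\subsection{The case $m=0$}
The even part of $\kle_{\exp}(\uM)$ now consists of the fields $D+f\del_t$,
where $D$ is a divergence-free field and $f$ is a function, both in
$u_1,\dots,u_4$. The odd part consists of the forms
\[
\tilde\theta:=d(e^t\theta)=e^t(d\theta+dt\wedge\theta),
\]
where $\theta$ is an arbitrary 1-form in $u_1,\dots,u_4$. Let
$\vol_4:=du_1\wedge\dots\wedge du_4$. Formulas \eqref{kle} give
\[
[D+f\del_t,\tilde\theta]=(L_D\theta+f\theta)^{\sim},\qquad
[\tilde\theta_1,\tilde\theta_2]=\frac{d(\theta_1\wedge\theta_2)}{\vol_4}
+\Div\Big(\frac{d\theta_1\wedge\theta_2}{\vol_4}\Big)\del_t .
\]
With $f\del_t$ identified with $f$, these are the brackets that define $\vas$ in
\cite[Section~22.2]{BGLLS}. This proves Theorem~\ref{T2}$(iii)$.

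\section{The deforms with $\omega\ne0$ are true}\label{Scodim}

We prove Theorem~\ref{T3}$(i)$. Let $\fs=\fs(5;\uN)$.

\begin{Lemma}[large graded subalgebras]\label{Lgraded}
Let $\mathfrak a$ be a proper $\Z^5$-graded subalgebra of $\fs$ of codimension
at most $7$. Then $\mathfrak a\cap\fs_{-1}=0$ and $\fs_0\subset\mathfrak a$.
\end{Lemma}

\begin{proof}
Homogeneous elements of distinct weights lying outside $\mathfrak a$ are
linearly independent modulo $\mathfrak a$. Let
$I:=\{i\mid\del_i\in\mathfrak a\}$.

Suppose that $|I|=1,2,3$ or $4$. Then $u_A\del_j\notin\mathfrak a$ whenever
$j\notin I$, $A\subset I$ and $|A|\le3$. There are $8$, $12$, $16$ or $15$ such
fields, respectively, which is too many.

Suppose that $|I|=5$. The fields $D_{ij}(\bar u)$ generate $\fs$ as an
$\fs_{-1}$-module. So one of them, say $D_{12}(\bar u)$, is not in
$\mathfrak a$. For each nonempty $B\subset\{3,4,5\}$, choose $l\in B$ and set
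$f:=\del_{B\setminus\{l\}}\bar u$. Then $u_B\del_lf=u_{B\setminus\{l\}}f=\bar u$
and $u_Bf=0$, so
\[
[u_B\del_1,D_{2l}(f)]=[u_B\del_2,D_{1l}(f)]=D_{12}(\bar u).
\]
In each of these 14 brackets, at least one factor is outside $\mathfrak a$. The
left factors have distinct weights, and hence so do the right ones. The weight
of a left factor has a negative first or second coordinate, and that of a right
factor does not. So the codimension is at least 14, a contradiction.

Thus $I=\varnothing$, and $\mathfrak a\cap\fs_0$ has codimension at most 2 in
$\fs_0$. If $u_i\del_j\notin\mathfrak a$ for some $i\ne j$, then, for each of
the three remaining indices $l$, one of $u_i\del_l$ and $u_l\del_j$ is not in
$\mathfrak a$. This is impossible. The fields $u_i\del_j$ generate $\fs_0$, so
$\fs_0\subset\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}$(i)$]
We may assume that $\omega$ is $\omega_2$ or $\omega_4$. Let $\fh$ be a proper
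subalgebra of $\fs_\omega(\uN)$ of codimension at most 7. Order the weights
first by degree and then lexicographically. Let $\mathfrak a$ be the span of the
leading components of the elements of $\fh$. By \eqref{lower}, it is a
$\Z^5$-graded subalgebra of $\fs$. Moreover,
$\dim(\mathfrak a\cap\fs_{\le k})=\dim(\fh\cap\fs_{\le k})$ for all $k$.

By Lemma~\ref{Lgraded}, we have $\fh\cap\fs_{-1}=0$, and $\fh$ contains elements
\[
x=u_5\del_1+v,\qquad y=u_3\del_2+w,\qquad\text{where }v,w\in\fs_{-1}.
\]
Since $\varphi(x)=du_5\wedge du_2$ and $\varphi(y)=du_1\wedge du_3$, we get
$[x,y]_\omega\in\del_4+\Span(\del_1,\del_2)$. This is a nonzero element of
$\fh\cap\fs_{-1}$, a contradiction.
\end{proof}

The undeformed algebra has the subalgebra $\fs_{\ge0}$ of codimension 5. This
proves Theorem~\ref{T3}$(iii)$ when one of the two forms is zero.

\section{The weights of $\kle_{\exp}^{(1)}(\uM)$}\label{Stori}

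Let $\fg:=\fg(\uM)$, see \eqref{g}, and let $R$ be as in Section~\ref{Sder}. In
formulas for $\fg$, the indices $i,j,k$ run from 1 to 4, and a prime denotes
$\del_t$.

\subsection{A grading of depth 1}
Set $\sigma:=\frac12(\eps_1+\dots+\eps_4)$ and $\Lambda:=\Z^4+\Z\sigma$. Give
$t$ and $dt$ weight 0, and subtract $\sigma$ from the natural weight of every
2-form. By \eqref{kle}, this defines a $\Lambda$-grading of $\fg$. The weights
of fields lie in $\Z^4$, and those of forms lie in $\sigma+\Z^4$. All
coordinates of all weights are at least $-1$. The weights generate $\Lambda$, so
we get a 4-dimensional torus $T\subset\Aut\fg$.

As before, the degree is the sum of the coordinates of the weight. The lowest
component $\fg_{-1}$ is the sum of eight weight spaces
\begin{equation}\label{cube}
V_i:=R\,\del_i\ \text{ of weight }-\eps_i,\qquad
W_i:=e^tR\,dt\wedge du_i\ \text{ of weight }\eps_i-\sigma .
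\end{equation}
These weights are the points $-\frac\sigma2\pm(\eps_i-\frac\sigma2)$. They are
the vertices of a 3-dimensional cube, and the $-\eps_i$ are its alternate
vertices.

A homogeneous element of nonnegative degree that commutes with $\fg_{-1}$ is
zero. Indeed, its coefficients depend only on $t$, so it has the form
$f\del_t+\sum a_{ij}\,du_i\wedge du_j$ with $f'=0$ and $a'_{ij}=0$. Since
$a_{ij}\in e^tR$, we get $a_{ij}=0$. Since $[\del_t,W_1]\ne0$, we get $f=0$. By
induction on the degree, it follows that
\begin{equation}\label{faithful}
\text{a degree-preserving automorphism of $\fg$ trivial on $\fg_{-1}$ is trivial.}
\end{equation}

\subsection{The torus $T$ is maximal}
Let $S\subset\Aut\fg$ be a torus containing $T$. It preserves every weight space
of $T$. We show in three steps that $\dim S=4$. Since maximal tori are
conjugate, this proves Theorem~\ref{T3}$(ii)$.

\medskip\noindent\emph{Step 1: an element fixed by $S$.}
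The elements of weight 0 have the form $x=f\del_t+\sum g_iu_i\del_i$, where
$f,g_i\in R$. They act on $\fg_{-1}$ by
\begin{equation}\label{action}
[x,r\del_i]=(fr'+g_ir)\del_i,\qquad
[x,a\,dt\wedge du_i]=\big((fa)'+g_ia\big)\,dt\wedge du_i .
\end{equation}
The weight-0 space contains $\del_t$ and is spanned by eigenvectors of $S$. So we
can choose an eigenvector $x$ with $f(0)\ne0$.

Suppose that $\ad x$ is nilpotent. Then it annihilates some nonzero elements
$r\del_1\in V_1$ and $a\,dt\wedge du_1\in W_1$. By \eqref{action}, both $r\in R$
and $fa\in e^tR$ solve the equation $y'=f^{-1}g_1y$. A solution of this equation
in divided power series is determined by $y(0)$. So $r$ and $fa$ are
proportional, which contradicts $R\cap e^tR=0$.

An eigenvector of a torus with a nontrivial character is $\ad$-nilpotent. Hence
$S$ fixes $x$.

\medskip\noindent\emph{Step 2: $S$ acts by scalars on each $V_i$ and $W_i$.}
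For $i\neq j$, the space of weight $\eps_j-\eps_i$ is $R\,u_j\del_i$, and
\begin{equation}\label{roots}
[hu_j\del_i,r\del_j]=hr\del_i,\qquad
[hu_j\del_i,a\,dt\wedge du_i]=ha\,dt\wedge du_j .
\end{equation}
Let $U$ be $V_i$ or $W_i$; it is a free $R$-module of rank 1. Composing two
operators \eqref{roots} of opposite weights, we obtain exactly the
multiplications of $U$ by elements of $R$. So each $s\in S$ normalizes
$R\subset\mathrm{End}(U)$ and induces an automorphism $\tau$ of the algebra $R$.

By \eqref{action}, the commutator of $\ad x$ with multiplication by $h$ is
multiplication by $fh'$. By Step~1, it follows that $\tau$ commutes with
$f\del_t$. Since $R$ is local, $\tau$ also preserves evaluation at 0. Hence
$\tau$ preserves the functionals $h\mapsto((f\del_t)^lh)(0)$ for all $l\ge0$.
They span $R^*$ because $f(0)\ne0$, so $\tau$ is the identity.

Thus $s$ acts on $U$ as multiplication by an element of $R$. Being semisimple,
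it acts as a scalar. Let $\chi_i$ and $\psi_i$ be the resulting characters of
$S$ on $V_i$ and $W_i$, written additively.

\medskip\noindent\emph{Step 3: relations between the characters.}
Apply \eqref{roots} to an eigenvector of $S$ in $R\,u_j\del_i$. We get
$\chi_i-\chi_j=\psi_j-\psi_i$, so $\gamma:=\chi_i+\psi_i$ does not depend on $i$.

The space of weight $\eps_1+\eps_2-\sigma$ consists of the forms
\[
y=c\,du_1\wedge du_2+au_1\,dt\wedge du_2+bu_2\,dt\wedge du_1,\qquad
a,b,c\in e^tR,\quad c'=a+b .
\]
Choose an eigenvector $y$ with $c\ne0$, and let $\chi$ be its character. Since
$c'\ne0$, one of $[\del_1,y]=a\,dt\wedge du_2$ and $[\del_2,y]=b\,dt\wedge du_1$
is nonzero. In both cases, $\chi=\gamma-\chi_1-\chi_2$. On the other hand,
$[y,e^tdt\wedge du_3]=ce^t\del_4\ne0$, so $\chi=\chi_3+\chi_4-\gamma$.

Therefore $2\gamma=\chi_1+\dots+\chi_4$, and the characters of $S$ on $\fg_{-1}$
generate a group of rank at most 4. By \eqref{faithful}, we have $\dim S\le4$.
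\qed

\subsection{Comparison of the weights}
Suppose that $\fg$ is isomorphic to a Lie algebra graded by a lattice of rank 4
generated by the weights. The torus of this grading is then conjugate to $T$. So
there is an isomorphism of the two lattices that matches the weights and their
multiplicities.

Call a homomorphism $\ell$ from such a lattice to $\Z$ \emph{cubic} if its
minimum on the weights is $-1$, and this minimum is attained at exactly eight
weights, which are the vertices of a 3-dimensional parallelepiped.

\begin{Lemma}[cubic gradings]\label{Lcubic}
The degree is the only cubic homomorphism for $\fg(\uM)$. For
$\omega=du_4\wedge du_5$, the algebra $\fs_\omega(\uN)$ is graded by the lattice
$\Z^5/\Z(\eps_1+\eps_2+\eps_3-\eps_4-\eps_5)$ and has no cubic homomorphism.
\end{Lemma}

\begin{proof}
Let $\ell$ be cubic, and set $a_i:=\ell(\eps_i)$. In both algebras, the fields
$\del_i$ and $u_j\del_i$ show that $a_i\le1$ and $a_i\le a_j+1$. So either all
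$a_i\le0$, or all $a_i\in\{0,1\}$. The $a_i$ are not all zero.

\emph{The algebra $\fg(\uM)$.} Here $a_1+\dots+a_4=2\ell(\sigma)$ is even. If
all $a_i\le0$, then the fields $u_iu_ju_k\del_t$ show that one $a_i$ is $-1$ and
the others vanish. The sum would then be odd. So two or four of the $a_i$ equal
1, and the others vanish. If, say, $(a_i)=(1,1,0,0)$, then $\ell=-1$ on at least
nine weights: those of $u_A\del_1$ and $u_A\del_2$ for $A\subset\{3,4\}$, and
$\eps_3-\sigma$. Hence $\ell$ is the degree, which is cubic by \eqref{cube}.

\emph{The algebra $\fs_\omega(\uN)$.} The cocycle in \eqref{mb} has weight
$\eps_4+\eps_5-\eps_1-\eps_2-\eps_3$. This gives the grading, and
$a_1+a_2+a_3=a_4+a_5$. Suppose that all $a_i\le0$. Take the field $u_A\del_j$,
where $A$ indexes the three smallest of the $a_i$ and $j\notin A$ indexes the
largest. It shows that the sum of the two smallest is at least $-1$. So one
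$a_i$ is $-1$ and the others vanish, contrary to the relation. Up to symmetry,
two cases remain.

If $(a_i)=(1,0,0,1,0)$, then $\ell=-1$ on at least nine weights: those of
$u_A\del_1$ for $A\subset\{2,3,5\}$, and that of $\del_4$.

If $(a_i)=(1,1,0,1,1)$, then $\ell=-1$ exactly on the weights $l\eps_3-\eps_i$,
where $i\in\{1,2,4,5\}$ and $0\le l<2^{N_3}$. Their convex hull is the Minkowski
sum of a tetrahedron and a segment. If it were centrally symmetric, the
cancellation law for compact convex sets would make the tetrahedron centrally
symmetric. So it is not a parallelepiped.
\end{proof}

Lemma~\ref{Lcubic} separates rank 4 from rank 2. This completes the proof of
Theorem~\ref{T3}$(iii)$.

\begin{proof}[Proof of Theorem~\ref{T3}$(iv)$]
Definition \eqref{kleexp} is symmetric in $u_1,\dots,u_4$, so the condition is
sufficient.

Conversely, let $\fg(\uM)\simeq\fg(\uM')$. Let $\vartheta$ be an automorphism of
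$\Lambda$ that matches the weights and their multiplicities. By
Lemma~\ref{Lcubic}, it preserves the degree, and hence the cube \eqref{cube}.
The multiplicities of the vertices are $2^m$ and $2^{m'}$, so $m=m'$. Moreover,
$\vartheta$ either preserves or interchanges the two sets of alternate vertices.

In the first case, $\vartheta$ permutes the $\eps_i$. For $j\neq i$, the largest
$l$ such that $l\eps_i-\eps_j$ is a weight of $\fg(\uM)$ is $2^{M_i}-1$. So
$(M'_1,\dots,M'_4)$ is a permutation of $(M_1,\dots,M_4)$.

In the second case, $\vartheta(\eps_i)=\sigma-\eps_{\pi(i)}$ for a permutation
$\pi$. The image of the weight $(2^{M_i}-1)\eps_i-\eps_j$ then has $\pi(i)$th
coordinate $-2^{M_i-1}$. This number must be at least $-1$, so $M_i=1$ for all
$i$. The same argument for $\vartheta^{-1}$ gives $M_i'=1$ for all $i$.
\end{proof}

\subsection{New simple Lie algebras and their superizations}\label{Snew}
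\begin{proof}[Proof of Corollary~\ref{C}]
Simplicity and the dimension follow from Theorem~\ref{T1} and
Section~\ref{Sder}.

In a transitive vectorial Lie algebra on at most 7 indeterminates, the fields
vanishing at the origin form a proper subalgebra of codimension at most 7. So
Theorem~\ref{T3}$(i)$ excludes the members of the four series on at most 7
indeterminates. It also excludes the families $\mathfrak{vle}$ and
$\mathfrak{kas}$, which are realized on 7 indeterminates
\cite[Theorem~4.4]{BGLLS}.

The other members of the four series, as well as $\F(\kle)$, have tori of
diagonal automorphisms of dimension at least 5. They are excluded by
Theorem~\ref{T3}$(ii)$. Finally, $\F(\mb)$ and $\F(\vas)$ are excluded by
Theorem~\ref{T2} together with Theorem~\ref{T3}$(iii)$ and $(iv)$.

The odd part of $\fg(\uM)$ is spanned by the forms $d(e^tf)\wedge du_l$, where
$1\le l\le5$. By Lemma~\ref{Le}, for each odd $\alpha$ there is an even
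$\alpha^2\in\fg(\uM)$ with $\ad(\alpha^2)=(\ad\alpha)^2$. It is unique because
the center is trivial. Hence
\[
(\lambda\alpha)^2=\lambda^2\alpha^2,\qquad
(\alpha+\beta)^2=\alpha^2+\beta^2+[\alpha,\beta],\qquad
[\alpha^2,y]=[\alpha,[\alpha,y]]
\]
for all $y\in\fg(\uM)$. This squaring makes $\fg(\uM)$ a Lie superalgebra. It is
simple because the underlying Lie algebra is simple.
\end{proof}

\section{The space $H^2(\fs;\fs)$ in degree $-1$}\label{Scoh}

Here $n\ge4$, $\fs=\fs(n;\uN)$, $\cO=\cO(\uN)$ and $\vect=\vect(n;\uN)$. Let
$V$ be the $\fs_{\ge0}$-module $\vect/\vect_{\ge0}$, on which $\fs_{\ge1}$ acts
trivially. A cochain has weight $\mu$ if it adds $\mu$ to the total weight of
its arguments.

\subsection{Shapiro's lemma}
Let $\Xi^\bullet$ be the exterior algebra on the closed forms
$u_i^{(2^{N_i}-1)}du_i$, which have weights $2^{N_i}\eps_i$. It is the summand
with zero differential in the proof of Lemma~\ref{Ls}, so it represents the
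de Rham cohomology $H^\bullet(\fs_{-1};\cO)$. The next lemma is a special case
of results of Dzhumadil'daev, Kuznetsov, and Farnsteiner and Strade
\cite{Dzh,Kuz,FS}. We include a proof in order to keep track of the weights.

\begin{Lemma}[Shapiro's lemma]\label{LShap}
Let $(\mathcal M,U)$ be $(\cO,\K)$ or $(\vect,V)$. There is a weight-preserving
isomorphism
\[
H^k(\fs;\mathcal M)\simeq\bigoplus_q\Xi^q\otimes H^{k-q}(\fs_{\ge0};U).
\]
\end{Lemma}

\begin{proof}
We have $\mathcal M=\cO\otimes U$. Let $E$ be an exterior power of
$\fs/\fs_{-1}$; it is annihilated by the $\del_i^{2^{N_i}}$. Evaluation at 0 is
a bijection $\Hom_{\fs_{-1}}(E,\mathcal M)\to\Hom(E,U)$. Its inverse sends $h$
to the map $x\mapsto\sum_ru^{(r)}h(\del^rx)$. This has two consequences.

First, restriction to $\fs_{\geq0}$ followed by evaluation at 0 identifies the
relative complex $C^\bullet(\fs,\fs_{-1};\mathcal M)$ with
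$C^\bullet(\fs_{\ge0};U)$.

Second, by Nakayama's lemma and a comparison of dimensions, multiplication
$\cO\otimes\Hom_{\fs_{-1}}(E,\mathcal M)\to\Hom(E,\mathcal M)$ is an isomorphism
of $\fs_{-1}$-modules. Hence
\[
H^q(\fs_{-1};\Hom(E,\mathcal M))=\Xi^q\otimes\Hom_{\fs_{-1}}(E,\mathcal M).
\]
So the cup product
$\Xi^\bullet\otimes C^\bullet(\fs,\fs_{-1};\mathcal M)\to C^\bullet(\fs;\mathcal M)$
induces an isomorphism on the first term of the Hochschild--Serre spectral
sequence of the subalgebra $\fs_{-1}$. It therefore induces an isomorphism in
cohomology.
\end{proof}

\subsection{An upper bound}
Let $\mu$ be a weight of $H^2(\fs;\fs)$ of degree $-1$. The element
$u_i\del_i+u_j\del_j\in\fs$ acts trivially on cohomology, and it acts on
cochains of weight $\mu$ as the scalar $\mu_i+\mu_j$. So all the $\mu_i$ have
the same parity. Since $\sum\mu_i=-1$, \emph{the number $n$ and all the $\mu_i$
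are odd}. In particular, $n\ge5$.

\medskip\noindent\emph{Step 1: $H^2(\fs;\fs)_\mu$ embeds into
$H^2(\fs;\vect)_\mu$.}
A 1-cochain of degree $-1$ on $\fs_{\ge0}$ with values in $\K$ is supported on
$\fs_1$. The weights of $\fs_1$ have at most three nonzero coordinates, so there
are no such cochains of weight $\mu$. The weights of $\Xi^1$ have even
coordinates. By Lemma~\ref{LShap}, we get $H^1(\fs;\cO)_\mu=0$.

The submodule $\cO':=\Div(\vect)$ is spanned by the monomials other than
$\bar u$. So $\cO/\cO'$ has no weight $\mu$, and $H^1(\fs;\cO')_\mu=0$.

The kernel of $\Div\colon\vect/\fs\to\cO'$ is $\svect/\fs$, which is a trivial
module. Its first cohomology vanishes because $\fs=[\fs,\fs]$. Hence
$H^1(\fs;\vect/\fs)_\mu=0$, and the claim follows.

\medskip\noindent\emph{Step 2: $H^2(\fs;\vect)_\mu=H^2(\fs_{\ge0};V)_\mu$.}
We have $H^0(\fs_{\ge0};V)=0$. By Lemma~\ref{LShap}, it suffices to show that
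every 1-cocycle $h\colon\fs_{\ge0}\to V$ of weight $\nu=\mu-2^{N_l}\eps_l$ is
zero. Such a cocycle vanishes on $[\fs_{\ge1},\fs_{\ge1}]$. It is supported on
the weights $\lambda=-\nu-\eps_a$, where $1\le a\le n$. Such a $\lambda$ has
degree $2^{N_l}\ge2$, and $\lambda_a$ is its only even coordinate.

The space of weight $\lambda$ is spanned by fields $D_{ij}(u^{(r)})$ with
$r=\lambda+\eps_i+\eps_j$. Choose $k\notin\{i,j,a\}$ and $b\notin\{a,k\}$. Since
$r_k=\lambda_k$ is odd, we have $D_{ij}(u^{(r)})=u_kZ$, where
$Z:=D_{ij}(u^{(r-\eps_k)})\in\fs_{\ge1}$. As $Z(u_k)=0$, we get
\[
[D_{ab}(u_au_bu_k),Z]=[u_k(u_a\del_a+u_b\del_b),Z]
=(\lambda_a+\lambda_b)u_kZ=D_{ij}(u^{(r)}).
\]
So the whole space of weight $\lambda$ lies in $[\fs_{\ge1},\fs_{\ge1}]$, and
$h=0$.

\medskip\noindent\emph{Step 3: cocycles of $\fsl(n)$.}
A 2-cochain $c$ of degree $-1$ on $\fs_{\ge0}$ with values in $V$ is supported
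on $\fs_0\times\fs_0$. Its weight has at most five nonzero coordinates. So
nonzero cochains of weight $\mu$ exist only if $n=5$ and $\mu$ is one of the ten
permutations of $(-1,-1,-1,1,1)$.

For $\mu=(-1,-1,-1,1,1)$, the only possible nonzero values of $c$ are
\[
c(u_a\del_4,u_b\del_5)=c_{ab}\,\del_k,\qquad\text{where }\{a,b,k\}=\{1,2,3\}.
\]
The cocycle condition on the triples $(u_a\del_4,u_b\del_5,u_k\del_a)$ and
$(u_a\del_4,u_b\del_5,u_k\del_b)$ gives $c_{ab}=c_{kb}=c_{ak}$. Hence all six
numbers $c_{ab}$ are equal.

Thus $H^2(\fs;\fs)_{-1}=0$ for $n\ne5$, and $\dim H^2(\fs;\fs)_{-1}\le10$ for
$n=5$.

\subsection{The classes of the cocycles $c_\omega$}
Let $n=5$. For $\omega=du_4\wedge du_5$, we have
$c_\omega(u_1\del_4,u_2\del_5)=\del_3$. On the same pair, a coboundary of degree
$-1$ takes a value in $\Span(\del_4,\del_5)$. So $[c_\omega]\ne0$. The ten
classes $[c_{du_i\wedge du_j}]$ have distinct weights, and hence form a basis of
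$H^2(\fs;\fs)_{-1}$.

Clearly, $c_{\lambda\omega}=\lambda^2c_\omega$. For $\delta=\ad\omega$ and
$\delta'=\ad\omega'$, the operator $\delta\delta'$ maps $\fs$ to itself. Its
coboundary is
\[
(D,E)\mapsto[\delta D,\delta'E]+[\delta'D,\delta E]
=(c_{\omega+\omega'}+c_\omega+c_{\omega'})(D,E).
\]
Therefore $[c_\omega]=\sum_{i<j}\omega_{ij}^2\,[c_{du_i\wedge du_j}]$. Since
$\K$ is perfect, the map $\omega\mapsto[c_\omega]$ is bijective. This proves
Theorem~\ref{T4}.\qed

\section{Table}

The table lists the members of the family. In every line, the derived algebra is
simple, of dimension $4(2^{|\uN|}-1)$. Algebras in different lines are not
isomorphic, whatever their shearing vectors.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|l|}
\hline
$\omega$ & $N_5$ & $\svect_\omega(5;\uN)$ & status\\
\hline\hline
$0$ & any & $\svect(5;\uN)$ & the undeformed algebra\\
\hline
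$\omega_2$ & any & $\F(\mb)$ & the deform found in \cite{BGLLS}\\
\hline
$\omega_4$ & $1$ & $\F(\vas(4;(N_1,\dots,N_4)|4))$ & defined in \cite{BGLLS}; new as a deform\\
\hline
$\omega_4$ & $\ge2$ & $\kle_{\exp}(N_1,\dots,N_4,N_5-1)$ & new\\
\hline
\end{tabular}
\end{center}

\end{document}
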